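\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ac}{{\rm ac}}

\title{Landau damping for analytic and for generic Bernstein-Greene-Kruskal (BGK) waves, and absence of singular spectrum\thanks{2020 MSC, 35P25; 35Q83; 47A10; 47A40.}}
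\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two species Vlasov-Poisson system linearized around a periodic BGK wave with trapped electrons and ions. Weder proved scattering and Landau damping for initial values in the absolutely continuous subspace of the associated Vlasov-Amp\`ere operator. We determine this subspace. When the energy distributions have negative derivative, there is no singular continuous spectrum. If in addition the wave is real analytic and has a nondegenerate elliptic point, zero is the only eigenvalue, whatever the amplitude and the period. The same holds for generic smooth waves. Around these waves every solution is asymptotic to the sum of a stationary solution and a transported one, and its electric field converges in $H^1$. In contrast, we construct smooth, strictly decreasing energy distributions that sustain undamped oscillations. We also prove that the wave operators exist and are complete for every periodic potential of class $C^2$.
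\end{abstract}

\section{Introduction}\label{intro}
In one space dimension, with all physical constants equal to one, a collisionless plasma of ions and electrons obeys the Vlasov-Poisson system
\begin{equation}\label{vp}
\partial_t f_\pm+v\partial_x f_\pm\mp\partial_x\varphi\,\partial_v f_\pm=0,\qquad
-\partial_x^2\varphi=\int_\R(f_+-f_-)\,dv+\rho_{\rm e}(x).
\end{equation}
The BGK waves \cite{bgk} are its steady states with a $P$-periodic potential $\varphi_0$ and densities
$$
f_{0,\pm}=h_\pm(\mathcal E_\pm),\qquad \mathcal E_\pm:=\tfrac12v^2+V_\pm(x),\qquad V_\pm:=\pm\varphi_0 .
$$
As in \cite{de19,hm,we}, the potential and the energy distributions $h_\pm$ are given, and the Poisson equation defines the external charge $\rho_{\rm e}$. Put $w_\pm:=|h_\pm'|$. For decreasing $h_\pm$, perturb the densities by $\sqrt{w_\pm(\mathcal E_\pm)}\,u_\pm$ and the electric field by $F$. To first order, $u=(u_-,u_+)$ and $F$ solve the Vlasov-Amp\`ere system \cite{de19,we}
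\begin{equation}\label{va}
i\partial_tU=\A U,\qquad U=\begin{pmatrix}u\\F\end{pmatrix},\qquad
\A=\begin{bmatrix}\D&B\\B^*&0\end{bmatrix},\qquad \A_0=\begin{bmatrix}\D&0\\0&0\end{bmatrix},
\end{equation}
where $\A_0$ is the unperturbed operator and
\begin{equation}\label{DB}
(\D u)_\pm:=-i(v\partial_x-V_\pm'\partial_v)u_\pm,\qquad (BF)_\pm:=\pm iv\sqrt{w_\pm(\mathcal E_\pm)}\,F .
\end{equation}

Weder \cite[Theorem 10.1]{we} considered even potentials with one well per period and monotone period functions. He proved that if $U(0)$ is in the absolutely continuous subspace $\Hh_\ac(\A)$, then $u(t)$ is asymptotic to a solution of the transport equation, and $F(t)\to0$ in $C^\alpha$ for $\alpha<1/2$. On the singular spectrum, he showed that it lies in a closed set of measure zero. This does not decide whether a given perturbation is damped. One would like to know that
\begin{equation}\label{goal}
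\Hh_\ac(\A)=\Ker[\A]^\perp ,
\end{equation}
because the right-hand side is explicit. It consists of the perturbations that satisfy the Gauss law and have zero mean on almost every particle orbit. For the potentials of \cite{we} we prove the following, without any smallness condition.
\begin{enumerate}
\item If $h_\pm\in C^2$ and $h'_\pm<0$, there is no singular continuous spectrum, and the eigenvalues are discrete away from explicit thresholds (Theorem~\ref{thsc}).
\item If, moreover, $\varphi_0$ and $h_\pm$ are real analytic and $\varphi_0^{(4)}$ is nonzero at one of the two extrema of $\varphi_0$, then \eqref{goal} holds (Theorem~\ref{than}). This covers Boltzmannian distributions in a cosine potential, for all temperatures, amplitudes and periods.
\item Equation \eqref{goal} holds for generic $\varphi_0\in C^4$ and $h_\pm\in C^2$ with $h'_\pm<0$ (Theorem~\ref{thgen}).
\item Equation \eqref{goal} fails for some strictly decreasing $h_\pm\in C^\infty$ that fulfill all the hypotheses of \cite[Theorem 10.1]{we} (Theorem~\ref{thex}).
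\end{enumerate}
Our main result, Theorem~\ref{main}, states the consequences for the dynamics. In cases 2 and 3, for \emph{every} initial value in the Hilbert space of states,
$$
\lim_{t\to\pm\infty}\big\|U(t)-U_{\rm s}-e^{-it\A_0}U^{(\pm)}\big\|=0,\qquad
\lim_{t\to\pm\infty}\|F(t)-F_{\rm s}\|_{H^1}=0,
$$
where $U_{\rm s}=(u_{\rm s},F_{\rm s})$ is the projection of $U(0)$ onto the stationary solutions. The same theorem extends \cite[Theorem 10.1]{we} to all periodic $C^2$ potentials and to $h_\pm\in C^1$, with convergence of the field in $H^1\subset C^{1/2}$.

In the examples of item 4, $h'_\pm$ vanishes on a countable set. We do not know whether a smooth, nonanalytic wave with $h_\pm'<0$ at every point can have a nonzero eigenvalue. We do not obtain decay rates.

The main step is item 2. The electric field of an eigenvector must be orthogonal to every resonant orbit, and the resonant energies accumulate at the separatrix. If the field were analytic at the hyperbolic point, the orthogonality would extend to all nearby energies. However, the equation for the field does not preserve analyticity at that point. We use the orthogonality conditions themselves to gain one Taylor coefficient at a time, with a constant that does not depend on the order. Once the field is known to be analytic, we continue the response of the particles to an entire function of the energy, and Liouville's theorem forces the field to vanish.

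Landau damping \cite{landau} is well understood near homogeneous states, even in the nonlinear case \cite{mv}. For BGK waves, Guo and Lin \cite{gl} constructed spectrally stable examples whose distribution is flat in the trapped region. Despr\'es \cite{de19} proved damping for one species with a Boltzmannian distribution and small period. In \cite{de21} he obtained the wave operators for such distributions by trace class methods, which we also use in Section~\ref{wave}. Had\v zi\'c and Moreno \cite{hm} excluded embedded eigenvalues for one species, for more general distributions and potentials than those of item 2, again for small period. Bian, Grenier, Huang and Pausader determined the linear stability of generic small BGK waves on a uniform background \cite{bghp}. They also treated monotone states of any amplitude in the attractive HMF model, where the field has a single harmonic \cite{bghp2}. To our knowledge, embedded eigenvalues had not been excluded before for the Vlasov-Poisson system around monotone BGK waves of arbitrary size. The orthogonality to resonant orbits appears in \cite{hrss,hm}, and the reduction to an equation for the field is a Birman-Schwinger principle, as in \cite{hrs}. Section~\ref{sing} follows the scheme of Agmon \cite{ag}. Improving an eigenfunction with constants that are uniform in the order is in the spirit of Froese and Herbst \cite{fh}.

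The paper is organized as follows. Sections~\ref{nota} and \ref{waves} contain the notation and the assumptions. Section~\ref{wave} treats the wave operators. In Section~\ref{field} we derive the equation for the electric field, and in Section~\ref{sing} we study the singular spectrum. Analytic waves are the subject of Section~\ref{anal}, and smooth waves of Section~\ref{smooth}. The main theorem is in Section~\ref{ladam}. Appendix~\ref{app} collects estimates on the travel times.

\section{Notations and definitions}\label{nota}
We write $\T:=\R/P\Z$ and $L:=P/2$. The space of functions in $L^2(\T)$ with zero mean is $L^2_0$, and $\mathcal I$ is the orthogonal projector onto it. The primitive of $F\in L_0^2$ with zero mean is $\partial^{-1}F$. The Hilbert space of states is
$$
\Hh:=L^2(\T\times\R)\oplus L^2(\T\times\R)\oplus L^2_0,
$$
and $\Pi$ is the projector onto its last component. A function has parity $p\in\{0,1\}$ if $F(-x)=(-1)^pF(x)$. We often write $w_\pm$ for $w_\pm(\mathcal E_\pm)$, and $E$ always denotes an energy. The positive constants $C$ and $c$ may change from line to line.

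\section{The BGK waves}\label{waves}
Each result below says which of the following conditions it uses.
\begin{assumption}\label{as}{\rm\
\begin{enumerate}
\item[(a)] $\varphi_0\in C^2(\T)$ and $h_\pm\in C^1(\R)$ are real valued, and $\int_1^\infty w_\pm(E)\sqrt E\,dE<\infty$.
\item[(b)] $\varphi_0\in C^3(\T)$ is even and strictly decreasing on $[0,L]$, and $\varphi_0''(0)<0<\varphi_0''(L)$. Further, $(Z')^2>2ZZ''$ a.e., both for $Z=\varphi_0(0)-\varphi_0$ and for $Z=\varphi_0-\varphi_0(L)$.
\item[(c)] $h_\pm\in C^2(\R)$ and $h'_\pm<0$.
\item[(d)] $\varphi_0$ is real analytic, and $h_\pm$ is real analytic in a neighborhood of $V_\pm(\T)$.
\item[(e)] $\varphi_0^{(4)}(0)$ and $\varphi_0^{(4)}(L)$ are not both zero.
\end{enumerate}}
\end{assumption}
Item (b) is the assumption on the potential in \cite{we}, and (a) is weaker than the remaining hypotheses of \cite[Theorem 10.1]{we}. Item (e) says that for one of the species the period has a nonzero derivative at the elliptic point, a condition that is also imposed in \cite{hm}. All five items hold for $\varphi_0=\beta\cos(2\pi x/P)$ and $h_\pm(E)=c_\pm e^{-E/T_\pm}$, with arbitrary positive $\beta,P,c_\pm,T_\pm$. Under (b) we define the elliptic frequencies and the set of thresholds,
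$$
\omega_-:=\sqrt{-\varphi_0''(0)},\qquad \omega_+:=\sqrt{\varphi_0''(L)},\qquad \Theta:=\omega_-\Z\cup\omega_+\Z .
$$

\section{The Vlasov-Amp\`ere operator and the wave operators}\label{wave}
In this section we only suppose (a) of Assumption~\ref{as}. The operator $\D$ is the selfadjoint generator of the two Hamiltonian flows. Its domain consists of all $u\in L^2$ with $\D u\in L^2$ in the sense of distributions. As $\sup_x\int(1+v^2)w_\pm\,dv<\infty$, the operator $B$ is bounded, and $\A$ is selfadjoint on the domain of $\A_0$. Define
$$
(\mathcal JF)_\pm:=\mp\sqrt{w_\pm}\,\partial^{-1}F,\qquad
\varrho u:=\int_\R(\sqrt{w_+}\,u_+-\sqrt{w_-}\,u_-)\,dv .
$$
Then $\mathcal J$ is Hilbert-Schmidt, because $\partial^{-1}$ is. Since $w_\pm$ is constant along the flow, $B=\D\mathcal J$. Further, $\mathcal J^*=\partial^{-1}\mathcal I\varrho$, and $B^*\mathcal J=0$ by parity in $v$.

\begin{proposition}\label{ker}
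Suppose that (a) of Assumption~\ref{as} holds. Then
\begin{gather*}
\Ker[\A]=\{(u_0-\mathcal JG,G):u_0\in\Ker[\D],\ G\in L^2_0\},\\
\Ker[\A]^\perp=\{(u,F):u\perp\Ker[\D],\ F'=\varrho u\}.
\end{gather*}
\end{proposition}
\begin{proof}
The first row of $\A(u,G)=0$ says that $u_0:=u+\mathcal JG\in\Ker[\D]$. The second row then holds, since $B^*u=\mathcal J^*\D u_0-B^*\mathcal JG=0$. Hence $(u,F)\perp\Ker[\A]$ if and only if $u\perp\Ker[\D]$ and $F=\mathcal J^*u$. As $(\sqrt{w_-},0)$ and $(0,\sqrt{w_+})$ are in $\Ker[\D]$, for such $u$ the function $\varrho u$ has zero mean.
\end{proof}

\begin{theorem}\label{thwave}
Suppose that (a) of Assumption~\ref{as} holds. Then:
\begin{enumerate}
\item[\rm(a)] The wave operators $W_\pm:=\operatorname{s-lim}_{t\to\pm\infty}e^{it\A}e^{-it\A_0}P_\ac(\A_0)$ exist and have range $\Hh_\ac(\A)$.
\item[\rm(b)] If $U\in\Hh_\ac(\A)$, then $\|\Pi e^{-it\A}U\|_{H^1(\T)}\to0$ as $t\to\pm\infty$.
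\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal V:=\A-\A_0=\mathcal V\Pi+\Pi\mathcal V$. As $B=\D\mathcal J$, the operator $(\A_0\pm i)^{-1}\mathcal V\Pi$ is Hilbert-Schmidt. So is $(\A\pm i)^{-1}\mathcal V\Pi$, since the domains coincide. Thus the difference of the resolvents is compact, and $g(\A)-g(\A_0)$ is compact for real $g\in C_0^\infty(\R\setminus\{0\})$. Put $T:=g(\A)g(\A_0)$. Since $\Pi g(\A_0)=0$ and $\A\Pi=\mathcal V\Pi$,
$$
\A T-T\A_0=g(\A)\mathcal Vg(\A_0)=\big(\A^{-1}g(\A)\mathcal V\Pi\big)\big(\Pi\mathcal Vg(\A_0)\big)
$$
is a product of two Hilbert-Schmidt operators, and so it is trace class. By Pearson's theorem \cite[Theorem XI.7]{rs3}, $e^{it\A}Te^{-it\A_0}P_\ac(\A_0)$ and $e^{it\A_0}T^*e^{-it\A}P_\ac(\A)$ have strong limits as $t\to\pm\infty$. Compact operators do not contribute to these limits, so we may replace $T$ by $g(\A_0)^2$ and $T^*$ by $g(\A)^2$. As $g$ is arbitrary, the wave operators exist for both orderings of the pair. This proves (a).

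We claim that $\varrho$ is compact on the domain of $\D$. The function $\sqrt{w_\pm}$ is a limit in $L^\infty_xL^2_v$ of finite sums of products $a(x)b(v)$, with $a$ bounded and $b\in C_0^\infty(\R\setminus\{0\})$. For such $b$,
$$
\partial_x\int b\,u_\pm\,dv=\int\Big(\frac{ib}{v}(\D u)_\pm-V_\pm'\,\Big(\frac bv\Big)'u_\pm\Big)dv\in L^2(\T),
$$
and Rellich's theorem gives the claim. If $U\in\Hh_\ac(\A)\cap D[\A]$, then $e^{-it\A}U$ tends weakly to zero in the graph norm. By Proposition~\ref{ker}, $F'(t)=\varrho u(t)\to0$ in $L^2$. Item (b) follows by density.
\end{proof}

\section{The equation for the electric field}\label{field}
From now on we suppose (a) and (b) of Assumption~\ref{as}. Complex conjugation anticommutes with $\A$, so it is enough to study the positive spectrum. The reflection $(u,F)\mapsto(-u(-x,-v),F(-x))$ commutes with $\A$, so we may take $F$ of a fixed parity $p$. The reflection $v\to-v$ anticommutes with $\D$, and $BF$ is odd in $v$. Hence, eliminating $u$ from $(\A-z)(u,F)=(0,G)$, we find that on $L_0^2$,
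\begin{equation}\label{schur}
\Pi(\A-z)^{-1}\Pi=z^{-1}(K(z)-I)^{-1},\qquad K(z):=B^*(z^2-\D^2)^{-1}B,\qquad z\notin\R .
\end{equation}

Fix a species and drop its index. For the electrons replace $x$ by $L-x$. Then $V$ decreases on $[0,L]$ from $E_{\rm s}:=V(0)$ to $E_{\rm e}:=V(L)$. We call $(E_{\rm e},E_{\rm s})$ the trapped branch and $(E_{\rm s},\infty)$ the free branch. On the first, $x_E\in(0,L)$ is defined by $V(x_E)=E$, and on the second $x_E:=0$. For $x_E\le x\le L$ let
$$
v:=\sqrt{2(E-V(x))},\qquad \sigma(x,E):=\int_{x_E}^x\frac{dx'}{v},\qquad \tau(x,E):=\int_x^L\frac{dx'}{v},\qquad \ell(E):=\sigma+\tau .
$$
The period is $4\ell$ for trapped orbits and $2\ell$ for free ones. On each branch $\ell'\ne0$ by Lemma~\ref{period}. As $\D$ is a direct sum of operators of multiplication by integer multiples of the orbital frequency, it is absolutely continuous away from zero.

We have $((z^2-\D^2)^{-1}BF)_\pm=\pm i\sqrt{w_\pm}\,q_\pm$, where $q$ is odd in $v$. For $v>0$ we regard $q$ as a function of $(x,E)$. It solves
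\begin{equation}\label{ode}
(\partial_\sigma^2+z^2)q=vF,\qquad \partial_\sigma=v\partial_x .
\end{equation}
At a turning point it vanishes. At $x=0$ and $x=L$ it satisfies the Neumann condition if $p=0$ and the Dirichlet condition if $p=1$. Let $\beta_0:=(1-p)\pi/2$. Let $\beta_1:=\beta_0$ on the free branch and $\beta_1:=0$ on the trapped one. Define
$$
\psi:=\sin(z\sigma+\beta_1),\quad \tilde\psi:=\cos(z\sigma+\beta_1),\quad \chi:=\sin(z\tau+\beta_0),\quad \theta:=z\ell+\beta_0+\beta_1 .
$$
Then $\psi$ and $\chi$ solve the homogeneous equation with the boundary condition at $x_E$ and at $L$, respectively, and $\chi=\tilde\psi\sin\theta-\psi\cos\theta$. By variation of constants,
\begin{gather}
q=\RR_EF+\alpha(E)\psi,\qquad \RR_EF(x):=\frac1z\int_{x_E}^x\sin z\big(\sigma(x,E)-\sigma(x',E)\big)F(x')\,dx',\label{q}\\
\alpha(E)=-\frac{1}{z\sin\theta}\int_{x_E}^LF\chi\,dx=\frac{\cot\theta}z\int_{x_E}^LF\psi\,dx-\frac1z\int_{x_E}^LF\tilde\psi\,dx,\label{alpha}\\
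K(z)F=2\,\mathcal I\sum_\pm\int_{V_\pm(x)}^\infty w_\pm(E)\,q_\pm(x,E)\,dE .\label{K}
\end{gather}
In \eqref{K} the integrals are extended to $\T$ with parity $p$.

On either branch use $\ell$ as the parameter, fix $\ell_0$ above its infimum, and extend $\psi=\psi_\ell$ by zero to $[0,x_E]$. Note that $\psi$ vanishes at a turning point. For bounded $z$ with $0\le\im z\le\varepsilon$, for $\ell,\ell'\ge\ell_0$, and for $|\ell-\ell'|\le1$, Lemma~\ref{period} and interpolation between $L^{3/2}$ and $L^\infty$ give
\begin{equation}\label{hold}
\|\psi_\ell-\psi_{\ell'}\|_{L^2(0,L)}\le Ce^{\varepsilon\ell}|\ell-\ell'|^{3/4},\qquad
\Big|\frac{dE}{d\ell}\Big|+\Big|\frac{d^2E}{d\ell^2}\Big|\le Ce^{-c\ell}.
\end{equation}

For $z=\lambda>0$ we call an energy in one of the branches \emph{resonant} if $\sin\theta=0$. These zeros are simple. The free resonant energies $E_m$ are given by $\lambda\ell(E_m)=m\pi$, $m=1,2,\dots$, and $E_m\downarrow E_{\rm s}$.

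\begin{proposition}\label{eig}
Suppose that (a) and (b) of Assumption~\ref{as} hold. Let $\lambda>0$, let $F\in L^2_0$ have parity $p$, and define $q$ and $\alpha$ by \eqref{q}, \eqref{alpha} with $z=\lambda$.
\begin{enumerate}
\item[\rm(a)] Assume that $Q:=\sum_\pm\int w\ell|\alpha|^2dE<\infty$ and that
\begin{equation}\label{eq}
F=2\,\mathcal I\sum_\pm\int_{V_\pm(x)}^\infty w_\pm q_\pm\,dE .
\end{equation}
Let $u_\pm:=\pm i\sqrt{w_\pm}q_\pm$ and $U:=((\D+\lambda)u,F)$. Then $\A U=\lambda U$ and $\|U\|^2\le C(\|F\|^2+Q)$.
\item[\rm(b)] Assume that for both species
\begin{equation}\label{fgr}
\int_{x_E}^LF\psi\,dx=0\quad\text{at every resonant energy}.
\end{equation}
Then $\int_{E_0}^\infty w|\alpha|\,dE<\infty$ for every $E_0>E_{\rm e}$. If $\lambda\notin\Theta$, then also $Q\le C\|F\|^2$.
\item[\rm(c)] If $w_\pm>0$, every eigenvector of definite parity with eigenvalue $\lambda$ is as in (a). Its field is nonzero, belongs to $H^1$, and satisfies \eqref{fgr}.
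\end{enumerate}
The constants are locally uniform in $\lambda$.
\end{proposition}
\begin{proof}
Since $dx\,dv=d\sigma\,dE$, in (a) we have $\|u\|^2\le C(\|F\|^2+Q)$. On almost every orbit $(\lambda^2-\D^2)u=BF$, so $u\in D[\D^2]$ and $\|\D u\|\le C(\|u\|+\|F\|)$. Finally, $B^*\D u=0$ by parity in $v$, and $B^*u=F$ by \eqref{eq}. This proves (a).

By \eqref{hold} and \eqref{fgr}, $|\alpha|\le C\|F\|(1+|\sin\theta|^{-1/4})$ for $\ell\ge\ell_0$. For large $E$ we have $|\alpha|\le C\|F\|/\ell\le C\|F\|\sqrt E$. If $\lambda\notin\Theta$, then $\sin\theta$ stays away from zero near $E_{\rm e}$, because $\ell\to\pi/(2\omega)$ there. These bounds and the second estimate in \eqref{hold} give (b).

Let $(\tilde u,F)$ be an eigenvector, and let $\lambda u$ be the part of $\tilde u$ that is odd in $v$. The eigenvalue equation says that the even part is $\D u$, that $(\lambda^2-\D^2)u=BF$, and that $B^*u=F$. Solving on each orbit we get $u_\pm=\pm i\sqrt{w_\pm}q_\pm$ and \eqref{eq}. As $u\in L^2$ and $w>0$, the function $\alpha$ is locally square integrable on each branch. Since $\int F\psi\,dx$ is continuous in $E$, \eqref{alpha} forces \eqref{fgr}. The bounds in the proof of (b) then control $Q$, except near $E_{\rm e}$. There $\int|\psi|^2d\sigma\ge c$, so $u\in L^2$ gives $Q<\infty$. The field is nonzero because $\D$ has no nonzero eigenvalue, and it is in $H^1$ by Proposition~\ref{ker}.
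\end{proof}

\section{The singular spectrum}\label{sing}
\begin{proposition}\label{lap}
Suppose that (a), (b) and (c) of Assumption~\ref{as} hold. Then $K(z)$ has a Hilbert-Schmidt limit $K(\lambda+i0)$ at every $\lambda\in(0,\infty)\setminus\Theta$, and it is norm continuous up to these points. For $F$ of parity $p$,
\begin{equation}\label{imK}
\im\big(K(\lambda+i0)F,F\big)=-\frac{4\pi}{\lambda^2}\sum_\pm\ \sum_{E\ {\rm resonant}}\frac{w(E)}{|\ell'(E)|}\Big|\int_{x_E}^LF\psi\,dx\Big|^2 .
\end{equation}
If \eqref{fgr} holds, then $K(\lambda+i0)F$ is the right-hand side of \eqref{eq}.
\end{proposition}
\begin{proof}
Let $\operatorname{Re}z$ be near $\lambda$, and let $0\le\im z\le\varepsilon$ with $2\varepsilon<c$, where $c$ is the constant in \eqref{hold}. The terms of \eqref{q}--\eqref{K} without $\cot\theta$ have integral kernels bounded by $Cwe^{2\varepsilon\ell}$, which is integrable in $E$. They are continuous in $z$ by dominated convergence. The same applies to the term with $\cot\theta$ for $\ell$ close to its infimum, where $|\cot\theta|\le C(1+|E|^{1/2})$.

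By a partition of unity in $\ell$, what remains is a sum over $j$ of integrals
$$
\frac1z\int m_j(\ell,z)\cot(z\ell+\beta_0+\beta_1)\,d\ell,\qquad m_j:=\eta_j(\ell)\,w\,\Big|\frac{dE}{d\ell}\Big|\,\psi_\ell\otimes\psi_\ell,
$$
where $\eta_j$ is supported in $|\ell-j|\le1$. By \eqref{hold}, $m_j$ is H\"older continuous in $\ell$ with exponent $3/4$, with values in the Hilbert-Schmidt operators and with norm at most $Ce^{(2\varepsilon-c)j}$. By interpolation it is continuous in $z$ in the H\"older norm of exponent $1/2$. On its support, $\cot\theta$ is the sum of a bounded continuous function and of a bounded number of fractions $(\theta-n\pi)^{-1}$. The Cauchy integral of a compactly supported H\"older function is continuous up to the real axis and is bounded by the H\"older norm \cite[Chapter 1, \S2]{ya}. So the series converges uniformly to a continuous limit. By the Plemelj formula, the limit of $\cot\theta$ is its principal value minus $i\pi\sum_n\delta(\theta-n\pi)$. This gives \eqref{imK}. Under \eqref{fgr} the delta terms vanish and the principal value converges absolutely.
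\end{proof}

\begin{theorem}\label{thsc}
Suppose that (a), (b) and (c) of Assumption~\ref{as} hold. Then $\A$ has no singular continuous spectrum. In each compact subset of $\R\setminus\Theta$ it has finitely many eigenvalues, counting multiplicity.
\end{theorem}
\begin{proof}
Let $\mathcal N$ be the relatively closed set of $\lambda\in(0,\infty)\setminus\Theta$ at which $I-K(\lambda+i0)$ is not invertible. If $\lambda\in\mathcal N$, there is $F\ne0$ of definite parity with $F=K(\lambda+i0)F$. By \eqref{imK} it satisfies \eqref{fgr}, and then \eqref{eq}. By Proposition~\ref{eig}, $\lambda$ is an eigenvalue of $\A$. Hence $\mathcal N$ is countable.

Let $\Hh_1$ be the smallest reducing subspace of $\A$ that contains $\Pi\Hh$. Near any point of $(0,\infty)\setminus(\Theta\cup\mathcal N)$, \eqref{schur} is bounded up to the real axis. So $\A|_{\Hh_1}$ is absolutely continuous there \cite[Theorem XIII.19]{rs4}. On $\Hh_1^\perp$ the field vanishes for all times, so $e^{-it\A}$ acts as $e^{-it\D}$, and the spectrum is absolutely continuous away from zero. Thus the singular part of the spectral measure is carried by a countable set.

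Suppose that $U_j=(u_j,F_j)$ is an infinite orthonormal sequence of eigenvectors of definite parity, with eigenvalues in a compact subset of $(0,\infty)\setminus\Theta$. By Proposition~\ref{ker}, $F_j$ is bounded in $H^1$, and so $F_j\to0$ in $L^2$. This contradicts the bound $\|U_j\|\le C\|F_j\|$ of Proposition~\ref{eig}.
\end{proof}

\section{Absence of eigenvalues for analytic waves}\label{anal}
\begin{theorem}\label{than}
Suppose that (a)--(e) of Assumption~\ref{as} hold. Then zero is the only eigenvalue of $\A$, and \eqref{goal} holds. If (e) is dropped, every eigenvalue belongs to $\omega_-\Z\cap\omega_+\Z$.
\end{theorem}

The substitution $\varphi_0(x)\to-\varphi_0(x+L)$ exchanges the two species. In view of this and of Theorem~\ref{thsc}, it is enough to show that $\lambda>0$ is not an eigenvalue when
\begin{equation}\label{alt}
\lambda\notin\omega_-\Z\qquad\text{or}\qquad\varphi_0^{(4)}(0)\ne0 .
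\end{equation}
Throughout this section we suppose that it is one. By Proposition~\ref{eig} there is a nonzero $F\in H^1$ of parity $p$ and zero mean that satisfies \eqref{fgr} and
\begin{equation}\label{eq2}
F(x)=c_0+2\sum_\pm\int_{V_\pm(x)}^\infty w_\pm q_\pm\,dE,\qquad 0\le x\le L,
\end{equation}
where the constant $c_0$ is zero if $p=1$. Moreover, $w(|q|+|\partial_\sigma q|)$ is bounded, uniformly in $x$, by a function of $E$ that is integrable away from $E_{\rm e}$.

\subsection{The regular points of the potential}
\begin{lemma}\label{reg}
$F$ is real analytic on $(0,L)$.
\end{lemma}
\begin{proof}
Near a point of $(0,L)$ take $t=\varphi_0(x)$ as the coordinate, on an interval $I=[t_0,t_1]$ with center $t_*$ and small length $\delta$. Let $\Omega$ be the open disc with diameter $I$. We show that each integral in \eqref{eq2} can be written as $f_0+\mathcal TF$. Here $f_0\in H^\infty(\Omega)$, and $\mathcal T$ is a linear operator with norm at most $C\delta$ both in $L^\infty(I)$ and in $H^\infty(\Omega)$, the two actions being compatible with restriction. The Neumann series then shows that $F\in H^\infty(\Omega)$.

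Fix a species. Changing the sign of $t$ if necessary, we have $t=V(x)$ and $|dx|=m(t)\,dt$, with $m$ analytic. For $E>t_1$, the function $\varsigma(t):=\int_{t_*}^tm(t')(2(E-t'))^{-1/2}dt'$ is holomorphic in $\Omega$ and bounded uniformly in $E$, and
$$
q=\frac1\lambda\int_{t_*}^t\sin\lambda(\varsigma(t)-\varsigma(t'))F(t')m(t')\,dt'+a_1(E)\cos\lambda\varsigma+a_2(E)\sin\lambda\varsigma ,
$$
with $wa_1,wa_2$ integrable. So these energies give a contribution of the required form.

For $t<E<t_1$ we have $\sigma=\sqrt{E-t}\,S(t,E)$, with $S$ holomorphic near $(t_*,t_*)$. By \eqref{q},
\begin{equation}\label{qreg}
q=\sqrt{E-t}\,\Big[(E-t)\int_0^1S_1(t,E,\xi)\,F(E+\xi(t-E))\,d\xi+\alpha(E)S_2(t,E)\Big],
\end{equation}
where $S_1,S_2$ are bounded and holomorphic in $(t,E)$. Next, $\lambda\alpha\sin\theta=-\Phi_0-\Phi_1$, with
$$
\Phi_0(E):=\int_{V(x)<t_0}F\chi\,dx,\qquad
\Phi_1(E):=\int_{t_0}^EF(t)\sin\big(\lambda\ell(E)-\lambda\sigma(t,E)+\beta_0\big)m(t)\,dt .
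$$
The function $\Phi_0$ is in $H^\infty(\Omega)$, and $\ell$ is holomorphic near $t_*$. Integrating on segments, $\Phi_1$ is defined on $I$ for $F\in L^\infty(I)$ and on $\Omega$ for $F\in H^\infty(\Omega)$. Since $|\partial_E\sigma|\le C|E-t|^{-1/2}$, in both cases $|\Phi_1|+|\Phi_1'|\le C\|F\|_\infty$. If $t_*$ is not resonant, $\sin\theta$ is bounded away from zero in $\Omega$. If it is resonant, it is a simple zero of $\sin\theta$, and by \eqref{fgr} we may replace each $\Phi_j(E)$ by $\Phi_j(E)-\Phi_j(t_*)$. In either case $\alpha$ is the sum of an element of $H^\infty(\Omega)$ and of an operator applied to $F$ that is bounded in both spaces, uniformly in $\delta$. Finally, we integrate \eqref{qreg} against $w$ along the segment from $t$ to $t_1$. This produces the factor $(t_1-t)^{3/2}$, which is holomorphic in $\Omega$ and of size at most $\delta^{3/2}$.
\end{proof}

\subsection{Local solutions at the maximum of the potential}
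The point $x=0$ is hyperbolic for the ions and elliptic for the electrons. We now use the original variable $x$ for both species, and we shift the energies so that $\varphi_0(0)=0$. Let $s$ be the odd analytic coordinate with $\varphi_0=-s^2/2$ and $dx=b(s)\,ds$, where $b>0$ is even. Then
$$
v^2=2E+\iota s^2,\qquad k:=\sqrt{2|E|},\qquad \mu:=\lambda b(0)=\lambda/\omega_- ,
$$
with $\iota=1$ for the ions and $\iota=-1$ for the electrons. For electrons of small energy, $\ell=\int_0^{\pi/2}b(k\sin\xi)\,d\xi$. Also, $b''(0)\neq0$ if $\varphi_0^{(4)}(0)\ne0$. So \eqref{alt} implies that for the electrons
\begin{equation}\label{ell}
|\sin\theta|\ge ck^2\qquad\text{for small }k>0 .
\end{equation}

Let $\fA$ be the Banach algebra of power series $y=\sum y_{ij}s^i(2E)^j$ with norm $\|y\|_\delta:=\sum|y_{ij}|\delta^{i+2j}$. We give $s$ degree one and $E$ degree two, and parity refers to $s$. The function $q=vy$ solves $(\partial_\sigma^2+\lambda^2)q=vg$ if and only if $\LL y=b^2g$, where
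$$
\LL:=\LL_0-\frac{b'}b(v^2\partial_s+\iota s)+\lambda^2(b^2-b(0)^2),\qquad
\LL_0:=v^2\partial_s^2+3\iota s\partial_s+\iota+\mu^2 .
$$
We say that $\lambda$ is \emph{critical} if $\mu$ is an integer $n$ with $n-1\equiv p \pmod 2$.

\begin{lemma}\label{loc}
Let $\delta$ be small, and let $g\in\fA$ depend only on $s$.
\begin{enumerate}
\item[\rm(a)] For the ions, $\LL y=b^2g$ has a solution $y[g]\in\fA$ that is linear in $g$, preserves parity, and satisfies $\|y\|_\delta+\|s\partial_sy\|_\delta\le C\|g\|_\delta$. Suppose that $g=s^j+O(s^{j+2})$ has the parity of $j$. Then $y(0,E)$ for even $j$, and $\partial_sy(0,E)$ for odd $j$, is a nonzero multiple of $E^{\lfloor j/2\rfloor}(1+O(E))$.
\item[\rm(b)] For the electrons and $g$ of parity $p$, there is a solution of parity $p$ of the form
$$
y[g]=\tilde y[g]+\varkappa(g)\,Y(s)/E,\qquad \|\tilde y[g]\|_\delta+|\varkappa(g)|\le C\|g\|_\delta .
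$$
If $\lambda$ is not critical, $\varkappa=0$. If it is, $Y=s^{n-1}+O(s^{n+1})\in\fA$ does not depend on $g$, and $\varkappa(g)$ depends only on the Taylor coefficients of $g$ of order at most $n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\LL_0s^j=d_js^j+2Ej(j-1)s^{j-2}$, with $d_j:=\iota(j+1)^2+\mu^2$. Suppose first that $d_j\ne0$ for all $j$ of the parity considered. Then $\LL_0^{-1}s^j=\sum_ic_is^i(2E)^{(j-i)/2}$, where $i=j,j-2,\dots$ and
$$
c_j=1/d_j,\qquad c_i=-(i+1)(i+2)c_{i+2}/d_i\neq0 .
$$
Since $|d_i|=(i+1)^2(1+O(i^{-2}))$ and $i+2\le i+3$, we obtain $(i+1)|c_i|\le C(j+1)|c_j|\le C/(j+1)$. Hence $\|\LL_0^{-1}y\|_\delta+\|s\partial_s\LL_0^{-1}y\|_\delta\le C\|y\|_\delta$, with $C$ independent of $\delta$. The operator $\LL-\LL_0$ raises the degree by at least two, and $\|(\LL-\LL_0)y\|_\delta\le C\delta^2(\|y\|_\delta+\|s\partial_sy\|_\delta)$. A Neumann series proves (a), and (b) when $\lambda$ is not critical.

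Let $\lambda$ be critical, so that $d_{n-1}=0$. Denote by $y_{n-1}(E)$ the coefficient of $s^{n-1}$ in $y$, and put $\tilde\LL y:=\LL y+y_{n-1}s^{n-1}$. This replaces $d_{n-1}$ by one, so $\tilde\LL$ is invertible as above. The series $X:=\tilde\LL^{-1}s^{n-1}$ satisfies $\LL X=\gamma(E)s^{n-1}$, with $\gamma:=1-X_{n-1}$ and $\gamma(0)=0$. Its part of lowest degree is annihilated by $\LL_0$. That part is therefore a nonzero multiple of $k^{n-1}U_{n-1}(s/k)$, with $U_{n-1}$ the Chebyshev polynomial of the second kind. Thus $|X(k,E)|\ge ck^{n-1}$ for small $E>0$. Green's identity for $vX$ and the electronic solution $\chi$ on $0\le s\le k$ gives
$$
\gamma(E)\int_0^k s^{n-1}\chi\,\frac{ds}{b}=-\frac{kX(k,E)}{b(k)}\,\sin\theta .
$$
By \eqref{ell}, $|\gamma|\ge ck^2$. So $\gamma/E$ is invertible in $\fA$ for small $\delta$. With $y^0:=\tilde\LL^{-1}(b^2g)$, we take $y[g]:=y^0+y^0_{n-1}X/\gamma$. Then $Y=X(s,0)$ and $\varkappa=y^0_{n-1}(0)/\gamma'(0)$. The last claim follows because $\tilde\LL^{-1}$ does not lower the degree.
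\end{proof}

We fix $\delta$ so small that Lemma~\ref{loc} applies, that $b$ and $w_\pm$ converge in a larger polydisc, and that for $k\le\delta$ we have \eqref{ell} and, for the ions, $c\le|k\partial_k\ell|\le C$. We also require that $\pm\delta^2/2$ are not resonant for the ions.

The sequences that are $O((1+j)^{-3/2})$ form a Banach algebra under convolution. We use this twice. First, for $E>0$ and either species let
$$
\varsigma(s,E):=\int_0^s\frac{b(t)\,dt}{\sqrt{k^2+\iota t^2}},\qquad \psi^0:=\sin(\lambda\varsigma+\beta_0).
$$
The Taylor coefficients of $\varsigma$ in the variable $s/\min(k,\delta)$ are $O((1+j)^{-3/2})$, uniformly in $k$. Hence
\begin{equation}\label{ser1}
\psi^0=\sum_j\psi^0_j(E)\Big(\frac{s}{\min(k,\delta)}\Big)^j,\qquad|\psi^0_j|\le C(1+j)^{-3/2},
\end{equation}
and likewise for $\sin\lambda\varsigma$ and $\cos\lambda\varsigma$. Second, for the ions and $0<s\le\delta$, the coefficient of $(2E)^j$ in $\tau(x(s),E)$ is $\binom{-1/2}{j}\int_{x(s)}^L(-2\varphi_0)^{-j-1/2}dx$. It is real for $j=0$, and $O(j^{-3/2}s^{-2j})$ for $j\ge1$. Hence, for $k\le s$,
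\begin{equation}\label{ser2}
\chi=\sum_j\chi_j(s)\Big(\frac{2E}{s^2}\Big)^j,\qquad|\chi_j|\le C(1+j)^{-3/2},
\end{equation}
and likewise for $\partial_\sigma\chi$. For $x\ge x(\delta)$ the same holds with $s$ replaced by $\delta$. For $E>0$ we also have $|k\partial_k\chi|\le Ck^2\int_0^Lv^{-3}dx\le C$.

\begin{lemma}\label{mel}
Let $\nu\in\{\frac12,\frac32,\dots\}$ and $\epsilon\in\{\frac12,\frac32\}$. Suppose that $|\kappa(r,t)|\le1$ for $t<r$, and that $\kappa(r,t)=\sum_j\kappa_j(t)(r/t)^j$ for $t>r$, with $|\kappa_j|\le(1+j)^{-\epsilon}$. If $|f(t)|\le t^{-1}(t/\delta)^\nu$, then for $0<r\le\delta$,
$$
\int_0^\delta\kappa(r,t)f(t)\,dt=\sum_{j<\nu}\gamma_j\Big(\frac r\delta\Big)^j+O\Big(\nu^{\frac12-\epsilon}\Big(\frac r\delta\Big)^\nu\Big),\qquad
\gamma_j:=\int_0^\delta\kappa_j\Big(\frac\delta t\Big)^jf\,dt,
$$
and $\sum_{j<\nu}|\gamma_j|=O(\nu^{\frac12-\epsilon})$. The implicit constants are absolute.
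\end{lemma}
\begin{proof}
The remainder is
$$
\int_0^r\kappa f\,dt-\sum_{j<\nu}\int_0^r\kappa_j\Big(\frac rt\Big)^jf\,dt+\sum_{j>\nu}\int_r^\delta\kappa_j\Big(\frac rt\Big)^jf\,dt .
$$
It is bounded by $(r/\delta)^\nu(\nu^{-1}+\Sigma)$, where $\Sigma:=\sum_j(1+j)^{-\epsilon}|j-\nu|^{-1}\le C\nu^{\frac12-\epsilon}$. Also $\sum|\gamma_j|\le\Sigma$.
\end{proof}

\subsection{Analyticity at the hyperbolic point}
Consider the ions with $0<|E|<\delta^2/2$. Let $s_E:=0$ for $E>0$ and $s_E:=k$ for $E<0$. Denote the Wronskian by $[q_1,q_2]:=q_2\partial_\sigma q_1-q_1\partial_\sigma q_2$. Given $g=g(s)\in\fA$, put $R:=F-g$ on $[0,\delta]$. By Green's identity,
\begin{equation}\label{Psi}
\Psi(E):=\int_{x_E}^LF\chi\,dx+[vy[g],\chi]_{s=s_E}=H(E)+\int_{s_E}^\delta R\chi b\,ds,
\end{equation}
where
$$
H(E):=\int_{x(\delta)}^LF\chi\,dx+[vy[g],\chi]_{s=\delta}.
$$
We have $\partial_\sigma(vy)=(v^2\partial_sy+sy)/b$ and $\sqrt{\delta^2+2E}\in\fA$. So Lemma~\ref{loc} and \eqref{ser2} give $H\in\fA$, with $\|H\|_\delta\le C(\|F\|_\infty+\|g\|_\delta)$. At a resonant energy $\chi=-\psi\cos\theta$, and by \eqref{fgr},
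\begin{equation}\label{Psires}
\Psi(E)=-\cos\theta\,[vy[g],\psi]_{s=s_E}.
\end{equation}
If $g$ has parity $p$, then $vy[g]$ satisfies the same boundary condition at $s_E$ as $q$ and $\psi$. In that case $\Psi$ vanishes at the resonant energies. Moreover, as $[\psi,\chi]=\lambda\sin\theta$ and $[q,\chi]_{s=s_E}=-\int F\chi\,dx$,
\begin{equation}\label{dec}
q=vy[g]+\RR_ER+a(E)\psi,\qquad a=-\frac{\Psi}{\lambda\sin\theta}.
\end{equation}

\begin{lemma}\label{step}
Let $N\ge0$ be an integer, $\nu:=N+\frac12$, and $M\ge1$. Suppose that $F=g+R$ on $[0,\delta]$, where $g$ is a polynomial of parity $p$ and degree at most $N$, $\|g\|_\delta\le M$, and $|R|\le M(s/\delta)^\nu$. Then
\begin{equation}\label{gain}
F=G+R_1-2\pi w_-(0)\varkappa(g)\,sY(s),\qquad\|G\|_\delta\le CM,\qquad|R_1|\le CM(s/\delta)^{\nu+1},
\end{equation}
where $G=G(s)\in\fA$ has parity $p$, and $C$ is independent of $N$ and $M$.
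\end{lemma}
\begin{proof}
Call a function admissible if it has the form $G+R_1$ with these bounds. We go through the integrals in \eqref{eq2}. For $E>0$ write
$$
\RR_E^0f(s):=\frac1\lambda\int_0^s\sin\lambda(\varsigma(s,E)-\varsigma(t,E))f(t)b(t)\,dt .
$$
For real $s$, both $\RR_ER$ and $\RR^0_ER$ are $O(M(s/\delta)^{\nu+1})$. As $w$ is integrable, these terms always give admissible contributions.

\emph{Energies $E>\delta^2/2$, both species.} Here $q=\RR^0_Eg+\RR^0_ER+a^0(E)\psi^0$, where $a^0$ does not depend on $g$ and $wa^0$ is integrable. By \eqref{ser1}, $\|\psi^0\|_\delta\le C$ and $\|\RR_E^0g\|_\delta\le CM$, and both functions have parity $p$. The contribution is admissible.

\emph{The local solutions.} For $y\in\fA$ of parity $p$,
$$
\int_{-\iota s^2/2}^{\delta^2/2}wvy\,dE=\frac{(\delta^2+\iota s^2)^{3/2}}2\int_0^1\sqrt\xi\,(wy)(s,E_\xi)\,d\xi,\qquad 2E_\xi:=\xi\delta^2-(1-\xi)\iota s^2 .
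$$
Since $\|2E_\xi\|_\delta=\delta^2$, this is in $\fA$, with parity $p$ and norm at most $C\|y\|_\delta$. For the pole in Lemma~\ref{loc}(b), we split $w_-/E=w_-(0)/E+(w_--w_-(0))/E$ and use
$$
\int_{s^2/2}^{\delta^2/2}\frac vE\,dE=2\sqrt{\delta^2-s^2}+2s\arcsin\frac s\delta-\pi s .
$$
The first two terms are even elements of $\fA$. Thus the terms $vy[g]$ contribute an admissible function plus the last term of \eqref{gain}.

\emph{Electrons with $0<E<\delta^2/2$.} On $[0,k]$ we have $q=vy[g]+\RR_E^0R+a(E)\psi^0$. The condition $q=0$ at $s=k$ and \eqref{ell} give $|a|\le CMk^{-2}(k/\delta)^{\nu+1}$. Since $dE=k\,dk$, we can apply Lemma~\ref{mel} with $r=s$, $t=k$, the kernel $\psi^0$ extended by zero to $k<s$, and the exponent $\nu+1$. It shows that $\int wa\psi^0dE$ is admissible.

\emph{Ions with $|E|<\delta^2/2$.} It remains to treat $a\psi$ in \eqref{dec}. Apply Lemma~\ref{mel} to the last integral in \eqref{Psi}, with $r=k$, $t=s$, $\epsilon=3/2$ and the exponent $\nu+1$. By \eqref{ser2}, the resulting polynomial in $E$ is the same for both signs of $E$. Adding the Taylor polynomial of $H$, we get
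$$
\Psi(E)=Q(E)+O\big(M(k/\delta)^{\nu+1}\big),
$$
where the polynomial $Q$ has degree less than $\nu+1$ in $k$. As $\Psi(E_m)=0$ and $E_m\downarrow0$, we must have $Q\equiv0$.

Now apply $k\partial_k$ to \eqref{Psi}. For $E<0$ the endpoint $s_E$ contributes $O(M(k/\delta)^{\nu+1})$. The kernel $k\partial_k\chi$ is covered by Lemma~\ref{mel} with $\epsilon=1/2$. The tail of the series $k\partial_kH$ is $O(\nu M(k/\delta)^{\nu+1})$ for $k\le\delta_1$, with any fixed $\delta_1<\delta$. The polynomial parts add up to $k\partial_kQ=0$. Therefore
\begin{equation}\label{Psib}
|\Psi|\le CM(k/\delta)^{\nu+1}\quad(k\le\delta),\qquad|k\partial_k\Psi|\le C\nu M(k/\delta)^{\nu+1}\quad(k\le\delta_1).
\end{equation}
By the choice of $\delta$, there are $c>0$ and $\delta_1<\delta$ with the following property. If $|\sin\theta|<c/\nu$, then on the same branch there is a resonant value $k'$ with $|\log(k'/k)|\le C|\sin\theta|\le1/\nu$ and $k,k'\le\delta_1$. In this case we integrate the second bound in \eqref{Psib} from $k'$ to $k$. Otherwise we use the first bound. Either way,
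$$
|a(E)|\le C\nu M(k/\delta)^{\nu+1}.
$$
The factor $\nu$ is recovered in the integration over the energy. The trapped energies contribute at most $C\int_0^s|a|k\,dk\le CM(s/\delta)^{\nu+3}$. For the free ones $\psi=\psi^0$. Lemma~\ref{mel} with $\epsilon=3/2$ and the exponent $\nu+3$ gains a factor $1/\nu$, and shows that $\int wa\psi^0dE$ is admissible.
\end{proof}

\begin{proposition}\label{top}
$F$ is analytic at $x=0$.
\end{proposition}
\begin{proof}
As $F\in H^1\subset C^{1/2}$, the hypothesis of Lemma~\ref{step} holds for $N=0$, with $g_0=F(0)$. Suppose that it holds for $N$, with a polynomial $g_N$ and a constant $M_N$. If $\varkappa(g_N)=0$, let $g_{N+1}$ be the Taylor polynomial of $G$ of degree $N+1$. Then the hypothesis holds for $N+1$, with $M_{N+1}=CM_N$. Note that $g_{N+1}$ has the same coefficients as $g_N$ up to order $N$.

Let $\lambda$ be critical. For $N\le n-2$ the last term of \eqref{gain} is $O(s^n)=O(s^{\nu+1})$, so the induction reaches $N=n-1$. Since $G$ has no term in $s^n$, one more step gives
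$$
F=g_{n-1}+c_ns^n+O(s^{n+1/2}),\qquad c_n=-2\pi w_-(0)\varkappa(g_{n-1}).
$$
Use \eqref{Psi} with $g=g_{n-1}+c_ns^n$. By Lemma~\ref{mel}, $\Psi$ is a convergent power series in $E$ plus $O(k^{n+3/2})$. So $\Psi/k^{n+1}$ has a limit, finite or infinite, as $E\downarrow0$. On the other hand, let $y=y[s^n]$. At $s=0$ the Wronskian $[vy,\psi]$ equals $k^2\partial_sy/b$ if $p=0$, and $-\lambda ky$ if $p=1$. By Lemma~\ref{loc}(a) it is asymptotic to a nonzero multiple of $k^{n+1}$. Thus \eqref{Psires} gives $\Psi/k^{n+1}=(-1)^m\gamma c_n+o(1)$ at $E=E_m$, with $\gamma\ne0$. Hence $c_n=0$, and $\varkappa(g_N)=0$ for all $N\ge n-1$.

In all cases $M_N\le C^{N+1}$. So $|F-g_N|\le C^{N+1}(s/\delta)^{N+1/2}$ and $\|g_N\|_\delta\le C^{N+1}$. For small $s\geq0$, $F$ is therefore the sum of a convergent power series of parity $p$.
\end{proof}

\subsection{Continuation in the energy}
\begin{proof}[Proof of Theorem~\ref{than}]
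We only consider the ions, for which $E_{\rm s}=0$ and $E_{\rm e}=\varphi_0(L)$. By Proposition~\ref{top} we may decrease $\delta$ so that $F\in\fA$, and take $g=F$, $R=0$ in \eqref{Psi}. Then $\Psi=H$ is a power series that vanishes at every small $E_m$. So $\Psi\equiv0$, and $q=vy[F]$ for small $E>0$.

For $E>0$ let $\Gamma(E)$ be the value at $x=0$ of $q/v$ if $p=0$, and of $\partial_x(q/v)$ if $p=1$. By \eqref{q} and \eqref{alpha},
\begin{equation}\label{Gam}
\Gamma(E)=\frac{\int_0^LF\cos\lambda\tau\,dx}{\lambda\sqrt{2E}\,\sin\lambda\ell}\quad(p=0),\qquad
\Gamma(E)=-\frac{\int_0^LF\sin\lambda\tau\,dx}{2E\,\sin\lambda\ell}\quad(p=1).
\end{equation}
For $E\in\mathbb C\setminus[E_{\rm e},0]$ define $\tau$ and $\ell$ with $v=\sqrt{2E}\sqrt{1-\varphi_0/E}$. The quotients \eqref{Gam} do not depend on the sign of $\sqrt{2E}$. If $E$ is not positive, $\im(1/v)$ is nonzero and has a fixed sign on $[0,L]$, so $\sin\lambda\ell\neq0$. At the energies $E_m$, \eqref{fgr} cancels the simple zeros of the denominator. Thus $\Gamma$ is holomorphic on $\mathbb C\setminus[E_{\rm e},0]$. As $|E|\to\infty$ we have $\tau=O(|E|^{-1/2})$ and $\sqrt{2E}\sin\lambda\ell\to\lambda L$. Since $\int_0^LF\,dx=0$ when $p=0$, it follows that $\Gamma(E)\to0$.

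As $q=vy[F]$ for small $E>0$, the function $\Gamma$ extends holomorphically to a disc around zero, where it is the corresponding value of $y[F]$ or $\partial_xy[F]$. We continue it along $(E_{\rm e},0)$ through the classically forbidden region. For $0\le x\le x_E$ put
$$
\tilde v:=\sqrt{2(\varphi_0-E)},\qquad\tilde\sigma:=\int_x^{x_E}\frac{dx'}{\tilde v},\qquad\tilde\ell:=\tilde\sigma|_{x=0}.
$$
For small $E<0$, the function $\tilde q:=\tilde vy[F]$ solves $(\lambda^2-\partial_{\tilde\sigma}^2)\tilde q=\tilde vF$, vanishes at $x_E$, and has parity $p$. Green's identity gives
\begin{equation}\label{forb}
\int_0^{x_E}F\sinh\lambda\tilde\sigma\,dx=\Gamma(E)\cdot
\begin{cases}\lambda k\cosh\lambda\tilde\ell,&p=0,\\ k^2\sinh\lambda\tilde\ell,&p=1.\end{cases}
\end{equation}
With $x=\xi x_E$, the function $\tilde\sigma$ is $\sqrt{1-\xi}$ times an analytic function of $(\xi,E)\in[0,1]\times(E_{\rm e},0)$. Further, $F$ is analytic on $[0,L)$ by Lemma~\ref{reg} and Proposition~\ref{top}. So \eqref{forb} defines a real analytic function on all of $(E_{\rm e},0)$. By the identity theorem its holomorphic extension agrees with \eqref{Gam} on both sides of the interval. Hence $\Gamma$ is holomorphic on $\mathbb C\setminus\{E_{\rm e}\}$.

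For nonreal $E$ near $E_{\rm e}$ we have $|\im\tau|\le|\im\ell|$ and $|\im\ell|=\int_0^L|\im(1/v)|\,dx\ge c$. So \eqref{Gam} is bounded, and the singularity at $E_{\rm e}$ is removable. By Liouville's theorem $\Gamma\equiv0$. By the last statement of Lemma~\ref{loc}(a), $F$ has no nonzero Taylor coefficient at $x=0$. Hence $F\equiv0$, which is a contradiction.
\end{proof}

\begin{remark}\label{one}{\rm
For electrons on a fixed ion background, that is, for $h_+\equiv0$, the same proofs apply with the terms of the absent species omitted. We then work at the hyperbolic point of the electrons, and (e) is not needed. So, for even analytic potentials as in (b) and analytic $h_-$ with $h_-'<0$, the small period required in \cite{de19,hm} is unnecessary.}
\end{remark}

\section{Smooth waves}\label{smooth}
Let $\mathcal P$ be the set of $\varphi_0\in C^4(\T)$ that fulfill (b) of Assumption~\ref{as}, with $(Z')^2>2ZZ''$ wherever $Z\ne0$, and with $\varphi_0^{(4)}(0)>0>\varphi_0^{(4)}(L)$. It contains the cosine potentials. It is open among the even $C^4$ functions, as one sees near the zero of $Z$ from $((Z')^2-2ZZ'')'=-2ZZ'''$. Fix $h^0_\pm$ that fulfill (a) and (c). Let $C^1_b$ be the Banach space of real $C^1$ functions on $\R$ that are bounded together with their derivative. For $\gamma_\pm\in C_b^1$ put $w_\pm:=e^{\gamma_\pm}|(h^0_\pm)'|$ and $h_\pm(E):=\int_E^\infty w_\pm$.

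\begin{theorem}\label{thgen}
There is a dense $G_\delta$ subset of the parameters $(\varphi_0,\gamma_-,\gamma_+)\in\mathcal P\times C_b^1\times C_b^1$ on which \eqref{goal} holds.
\end{theorem}
\begin{proof}
Let $X_m$ be the set of parameters for which $\A$ has an eigenvector $(u,F)$ with $\|F\|=1$, $\|u\|\le m$, and eigenvalue in $[1/m,m]$. Take a convergent sequence in $X_m$, with eigenvectors $(u_j,F_j)$ and eigenvalues $\lambda_j$. By Proposition~\ref{ker}, $F_j$ is bounded in $H^1$. Along a subsequence, $F_j$ converges in $L^2$, $u_j$ converges weakly, and $\lambda_j$ converges. The operators $B$ converge in norm, so the eigenvalue equation passes to the limit in the sense of distributions. Thus $X_m$ is closed.

We can approximate $\varphi_0$ in $C^4$ by even trigonometric polynomials, and $\log w_\pm$ in $C^1$ by polynomials on any compact interval. Using a cutoff, we see that the parameters that fulfill (a)--(e) are dense. By Theorem~\ref{than} they lie in no $X_m$. Baire's theorem and Theorem~\ref{thsc} complete the proof.
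\end{proof}

The next result uses the mechanism behind undamped waves in a homogeneous plasma, namely the vanishing of $h'$ at the resonant energies.

\begin{theorem}\label{thex}
Let $\varphi_0$ fulfill (b) of Assumption~\ref{as}, and let $\lambda>0$. There are positive, strictly decreasing $h_\pm\in C^\infty(\R)$, with $h_\pm'<0$ outside a countable set, that fulfill the hypotheses of \cite[Theorem 10.1]{we} and for which $\lambda$ is an eigenvalue of $\A$. The eigenvector has a nonzero electric field.
\end{theorem}
\begin{proof}
Take $p=1$. For each species, the resonant energies together with $E_{\rm e}$ and $E_{\rm s}$ form a closed countable set $S$. Choose nonnegative $\eta_j\in C_0^\infty(\R\setminus S)$ with no common zero in $\R\setminus S$, and let $w:=\sum\epsilon_j\eta_j$. We take the $\epsilon_j>0$ so small that $w$ is a Schwartz function and $\int_{E_{\rm e}}^\infty w(1+\ell)(1+\cot^2\theta)\,dE<\infty$. Then the right-hand side of \eqref{eq} defines an operator $K$ on the odd functions. Its kernel is bounded, real and symmetric, so $K$ is compact and selfadjoint.

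Let $F_1$ be the ionic function $\psi$ at the free resonant energy $E_1$. For $F=F_1$, \eqref{q} and \eqref{alpha} show that $\int_0^LqF_1\,dx\to+\infty$ as $E$ tends to $E_1$ from the side where $\cot\theta>0$. Adding to $w_+$ a large bump supported on that side, close to $E_1$, we obtain $(KF_1,F_1)>0$. So $K$ has a positive eigenvalue. Multiplying $w_\pm$ by a common constant makes it equal to one. Proposition~\ref{eig}(a) now gives an eigenvector of $\A$, with $h_\pm(E):=\int_E^\infty w_\pm$. These functions are smooth and decay rapidly at $+\infty$ with their derivatives, so they fulfill the hypotheses of \cite{we}.
\end{proof}

\section{Asymptotic stability and Landau damping}\label{ladam}
\begin{theorem}\label{main}
Suppose that (a) of Assumption~\ref{as} holds. Let $U(t)=(u(t),F(t)):=e^{-it\A}U(0)$, and write $W_\pm^*U(0)=(u^{(\pm)},0)$.
\begin{enumerate}
\item[\rm(a)] If $U(0)\in\Hh_\ac(\A)$, then
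$$
\lim_{t\to\pm\infty}\|u(t)-e^{-it\D}u^{(\pm)}\|_{L^2}=0,\qquad\lim_{t\to\pm\infty}\|F(t)\|_{H^1(\T)}=0 .
$$
\item[\rm(b)] If (b) and (c) of Assumption~\ref{as} also hold, then (a) applies to every $U(0)$ that is orthogonal to the eigenvectors of $\A$.
\item[\rm(c)] Suppose that (a)--(e) of Assumption~\ref{as} hold, or that the wave belongs to the generic set of Theorem~\ref{thgen}. Let $U(0)\in\Hh$ be arbitrary, and let $(u_{\rm s},F_{\rm s})$ be its orthogonal projection onto $\Ker[\A]$. Then
$$
\lim_{t\to\pm\infty}\|u(t)-u_{\rm s}-e^{-it\D}u^{(\pm)}\|_{L^2}=0,\qquad\lim_{t\to\pm\infty}\|F(t)-F_{\rm s}\|_{H^1(\T)}=0 .
$$
In particular, if $u_\pm(0)$ has zero mean on almost every orbit and the Gauss law $F'(0)=\varrho u(0)$ holds, then $F(t)\to0$ in $H^1(\T)$, and so in $C^{1/2}(\T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The range of $W_\pm^*$ is $\Hh_\ac(\A_0)$, whose elements have zero field. Item (a) is then Theorem~\ref{thwave}, and (b) follows from Theorem~\ref{thsc}. In (c), Theorems~\ref{than} and \ref{thgen} give $U(0)-(u_{\rm s},F_{\rm s})\in\Hh_\ac(\A)$, and we apply (a) to this vector. The last statement follows from Proposition~\ref{ker}.
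\end{proof}

\appendix
\section{Appendix}\label{app}
We use the notation of Section~\ref{field}, with $\omega:=\sqrt{V''(L)}$ and $k:=\sqrt{2|E-E_{\rm s}|}$. Item (a) below is well known; see \cite{cw} and \cite[Proposition A.1]{we}.

\begin{lemma}\label{period}
Suppose that (b) of Assumption~\ref{as} holds. Then:
\begin{enumerate}
\item[\rm(a)] $V'<0$ on $(0,L)$. On each branch $\ell$ is $C^2$ and $\ell'\ne0$. Further, $\ell\to\pi/(2\omega)$ as $E\downarrow E_{\rm e}$, and $\ell\sqrt{2E}\to L$ as $E\to\infty$.
\item[\rm(b)] On each branch, as $k\to0$, $k\partial_k\ell\to-|V''(0)|^{-1/2}$ and $(k\partial_k)^2\ell=O(1)$.
\item[\rm(c)] If $\ell_0$ is above the infimum of $\ell$ on a branch, then for $\ell\ge\ell_0$,
$$
\Big|\frac{dE}{d\ell}\Big|+\Big|\frac{d^2E}{d\ell^2}\Big|\le Ce^{-c\ell},\qquad\|\partial_\ell\sigma\|_{L^{3/2}(x_E,L)}\le C .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s:=\sqrt{2(E_{\rm s}-V)}$ and $dx=b(s)\,ds$ near $x=0$. As $V\in C^3$, the identities
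$$
ss'=-V',\qquad ss''=-V''-(s')^2,\qquad ss'''=-V'''-3s's''
$$
show that $b$, $b'$ and $sb''$ are bounded, with $b(0)=|V''(0)|^{-1/2}$. The same applies near $x=L$ to $r:=\sqrt{2(V-E_{\rm e})}$ and $|dx|=m(r)\,dr$, with $m(0)=1/\omega$.

The inequality in (b) of Assumption~\ref{as} says that $r''<0$ a.e. Since $r'(0)=0$, we get $r'<0$ on $(0,L)$, and $m'>0$ a.e. On the trapped branch $\ell=\int_0^{\pi/2}m(\sqrt{2(E-E_{\rm e})}\sin\xi)\,d\xi$, and on the free branch $\ell=\int_0^Lv^{-1}dx$. Item (a) follows from these formulae.

Let $f$ be $b$ times a smooth cutoff that equals one near zero. Up to a smooth function of $E$, the function $\ell$ equals $\int f(s)(s^2\pm k^2)^{-1/2}ds$, taken over the $s>0$ with positive radicand. By scaling, applying $k\partial_k$ to this integral amounts to replacing $f$ by $sf'$. The resulting integral tends to $\int_0^\infty f'ds=-b(0)$. A second application gives a bounded integral, since $sf'+s^2f''=O(s)$. This proves (b), and the first estimate in (c) follows.

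Finally, $\partial_E\tau=-\int_x^Lv^{-3}dx'$ and $\int_s^\infty(t^2\pm k^2)^{-3/2}dt=(v(v+s))^{-1}\le(kv)^{-1}$. As $|dE/d\ell|\le Ck^2$, near the separatrix $|\partial_\ell\sigma|\le1+Ck/v$, and this is bounded in $L^{3/2}$. On compact subsets of a branch $|\partial_\ell\sigma|\le C/v$, which is bounded in $L^{3/2}$ because the turning point is a simple zero of $v^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{bgk} I. B. Bernstein, J. M. Greene and M. D. Kruskal, Exact nonlinear plasma oscillations, Phys. Rev. 108 (1957), 546--550.
\bibitem{bghp} D. Bian, E. Grenier, W. Huang and B. Pausader, Stability and instability of small BGK waves, arXiv:2601.10030.
\bibitem{bghp2} D. Bian, E. Grenier, W. Huang and B. Pausader, Stability and instability of small inhomogeneous steady states of the Vlasov-HMF model, arXiv:2612.06658.
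\bibitem{cw} S.-N. Chow and D. Wang, On the monotonicity of the period function of some second order equations, \v Casopis P\v est. Mat. 111 (1986), 14--25.
\bibitem{de19} B. Despr\'es, Scattering structure and Landau damping for linearized Vlasov equations with inhomogeneous Boltzmannian states, Ann. Henri Poincar\'e 20 (2019), 2767--2818.
\bibitem{de21} B. Despr\'es, Trace class properties of the non homogeneous linear Vlasov-Poisson equation in dimension 1+1, J. Spectr. Theory 11 (2021), 709--742.
\bibitem{fh} R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982), 429--447.
\bibitem{gl} Y. Guo and Z. Lin, The existence of stable BGK waves, Comm. Math. Phys. 352 (2017), 1121--1152.
\bibitem{hm} M. Had\v zi\'c and M. Moreno, On absence of embedded eigenvalues and stability of BGK waves, arXiv:2412.07025.
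\bibitem{hrss} M. Had\v zi\'c, G. Rein, M. Schrecker and C. Straub, Damping versus oscillations for a gravitational Vlasov-Poisson system, arXiv:2301.07662.
\bibitem{hrs} M. Had\v zi\'c, G. Rein and C. Straub, On the existence of linearly oscillating galaxies, arXiv:2102.11672.
\bibitem{landau} L. D. Landau, On the vibration of the electronic plasma, J. Phys. USSR 10 (1946), 25--34.
\bibitem{mv} C. Mouhot and C. Villani, On Landau damping, Acta Math. 207 (2011), 29--201.
\bibitem{rs3} M. Reed and B. Simon, Methods of Modern Mathematical Physics III: Scattering Theory, Academic Press, 1979.
\bibitem{rs4} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.
\bibitem{we} R. Weder, Asymptotic stability of Bernstein-Greene-Kruskal (BGK) waves, Landau damping, and scattering theory, arXiv:2606.16194.
\bibitem{ya} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., 1992.
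\end{thebibliography}
\end{document}
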